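\documentclass[11pt]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\def\R{{\mathbb R}}
\def\G{{\mathcal G}}
\def\g{{\mathfrak g}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Sections that are bodies of revolution]
{On bodies whose sections or projections are bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a convex body in $\R^n$, $n\ge 4$, all of whose hyperplane sections through a fixed point are affine bodies of revolution. We prove that $K$ is an affine body of revolution. This answers a question of Bor, Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano, and confirms a conjecture of Montejano. Neither smoothness nor central symmetry is assumed. The theorem holds for axes of any dimension $k$ and sections of any dimension $d\ge k+2$, and this range is optimal. We also prove the corresponding statements for projections and, when $k=1$, for star bodies.
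\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two problems. The first one, for $k=1$ and $d=n-1$, was raised in \cite{BHJM}, and an affirmative answer is conjectured in \cite[Conjecture 4.5]{M3}. Its hypothesis for general $k$ is considered in \cite{AZ}.

\begin{problem}\label{pr1}
Let $k\ge1$ and $k+2\le d\le n-1$, and let $K\subset\R^n$ be a convex body. Assume that $K\cap H$ is an affine body of $k$-revolution for every $d$-dimensional subspace $H$ meeting the interior of $K$. Must $K$ be an affine body of $k$-revolution?
\end{problem}

\begin{problem}\label{pr2}
Let $k$, $d$ and $K$ be as above, and assume instead that the orthogonal projection $K|H$ is an affine body of $k$-revolution for every $d$-dimensional subspace $H$. Must $K$ be an affine body of $k$-revolution?
\end{problem}

A body in a Euclidean space is called a {\it body of $k$-revolution} if it is invariant under all isometries that fix pointwise a certain $k$-dimensional affine subspace, its {\it axis}. An {\it affine body of $k$-revolution} is the image of such a body under an invertible affine map. For $k=1$ we speak simply of (affine) bodies of revolution. The problems assume no relation between the axes of different sections, and the axes need not contain the origin.

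For $k=0$ the same statements are classical characterizations of ellipsoids \cite{Bus}, \cite{Bur}. At the other end, for $k=d-1$, they are false; see \cite{M1} for sections in $\R^3$, and the Appendix for all dimensions.

The case $k=1$ came up in the work of Bor, Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano \cite{BHJM} on the isometric conjecture of Banach. For an origin-symmetric body in $\R^n$, $n\ge5$, whose central hyperplane sections are affine bodies of revolution, they showed that at least one of these sections is an ellipsoid. Projections were studied with a similar purpose in \cite{M2}. Banach's conjecture has since been proved by Lu and Yang \cite{LY}. Its hypothesis, that the sections are equivalent to one another, is absent from Problem \ref{pr1}.

The results closest to ours are the following two. Zawalski \cite{Z} answered Problem \ref{pr1} for $k=1$ and $d=n-1$, when $K$ is an origin-symmetric star-shaped body with sufficiently smooth boundary. Alfonseca and Zawalski \cite{AZ} answered it for $k=1$ and $d=n-1$ without smoothness, provided that all the axes pass through the origin and that the hyperplanes of revolution of the sections are parallel to one fixed hyperplane. Under alignment conditions of the same kind they also treated orthogonal symmetries with general $k$.

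We solve both problems for all $k$, $d$ and $n$. Our starting point is the method that Alfonseca, Cordier and Ryabogin \cite{ACR}, building on \cite{Go}, applied to bodies with directly congruent projections. They work with the ``side'' subspaces, those that contain a fixed diameter. The unknown motions can act on the diameter in only two ways, connectedness forces the same alternative in all side subspaces, and the side subspaces cover the whole space.

A diameter has no affine meaning, and we replace it by a $(k+1)$-dimensional section that has only finitely many reflections. The rotations of a side section single out one of these reflections, and the choice cannot jump as the side section turns. This produces, locally, the fixed subspace whose existence is assumed in \cite{AZ}. To pass from local to global symmetry we use side subspaces a second time, now around a meridian of a suitably chosen extremal section. For $k=1$, the continuity of the axis, and the idea of comparing two sections along their intersection, already occur in \cite{BHJM}, \cite{M3}.

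\subsection{Results about sections}

In the main theorem the origin may lie inside $K$, on its boundary, or outside it.

\begin{theorem}\label{ts}
Let $k\ge0$, $k+2\le d\le n-1$, and let $K$ be a convex body in $\R^n$. If $K\cap H$ is an affine body of $k$-revolution for every $d$-dimensional subspace $H$ meeting the interior of $K$, then $K$ is an affine body of $k$-revolution.

If all these sections are bodies of $k$-revolution, then $K$ is a body of $k$-revolution.
\end{theorem}

For normed spaces, the theorem extends to infinite dimension.

\begin{corollary}\label{cb}
Let $X$ be a real Banach space with $k+3\le\dim X\le\infty$. Assume that the unit ball of every $(k+2)$-dimensional subspace is an affine body of $k$-revolution. Then $X=Y\oplus Z$, where $\dim Z\le k$, the subspace $Y$ is a Hilbert space in the norm of $X$, and $\|y+z\|$ depends only on $\|y\|$ and $z$, for $y\in Y$, $z\in Z$.
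\end{corollary}

When the axes are lines, convexity is not needed.

\begin{theorem}\label{tstar}
Let $3\le d\le n-1$, and let $K$ be a star body in $\R^n$. If $K\cap H$ is an affine body of revolution for every $d$-dimensional subspace $H$, then so is $K$. The same holds with the word ``affine'' omitted.
\end{theorem}

\subsection{Results about projections}

Polarity turns an affine symmetry of a projection into a projective symmetry of a section. So the next statement does not follow formally from Theorem \ref{ts}, unless $K$ is centrally symmetric.

\begin{theorem}\label{tp}
Let $k\ge0$, $k+2\le d\le n-1$, and let $K$ be a convex body in $\R^n$. If $K|H$ is an affine body of $k$-revolution for every $d$-dimensional subspace $H$, then $K$ is an affine body of $k$-revolution.

If all these projections are bodies of $k$-revolution, then $K$ is a body of $k$-revolution.
\end{theorem}

For $d=3$ the hypotheses take a particularly simple form.

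\begin{corollary}\label{ci}
Let $K\subset\R^n$, $n\ge4$, be a convex body with the origin in its interior. If every $3$-dimensional section through the origin has infinitely many affine symmetries, or if every $3$-dimensional projection does, then $K$ is an affine body of revolution.
\end{corollary}

Section \ref{sec2} sets up a common language for sections and projections. The main step, Proposition \ref{main}, is stated and proved in Section \ref{sec3}. From it we deduce Theorems \ref{ts} and \ref{tp} and the corollaries in Section \ref{sec4}. Star bodies are treated in Section \ref{sec5}. The Appendix contains the classical case $k=0$ and the examples for $k=d-1$.

\section{Notation and auxiliary definitions}\label{sec2}

Subspaces and planes are linear unless called affine. We write $\G(Y,m)$ for the Grassmann manifold of $m$-dimensional subspaces of $Y$, and $\G(n,m)=\G(\R^n,m)$. A {\it convex body} is a compact convex set with non-empty interior, and $h_K(x)=\max_{y\in K}x\cdot y$ is its support function. A {\it star body} is a compact set, star-shaped with respect to the origin, whose radial function is positive and continuous. A {\it reflection} is a linear involution whose fixed points form a hyperplane, its {\it mirror}.

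For a subspace $H\subset\R^n$ we put $\wh H=H\times\R\subset\R^{n+1}$. Thus the spaces $\wh H$ are exactly the subspaces of $\R^{n+1}$ that contain the vector $e=(0,1)$. We treat two settings simultaneously.

\smallskip
(S) {\it Sections.} Here $K$ is a convex body or a star body, and
$$C=\{(sx,s):\,x\in K,\ s\ge0\}.$$
A subspace $H$ is {\it admissible} if it meets $\inte K$. For such $H$ we put $D_H=K\cap H$, and let $G(H)$ be the group of maps
$$
g(x,s)=(Ax+sa,\,s),\qquad A\in GL(H),\quad a\in H,
$$
that preserve $C\cap\wh H$. The last condition means that $AD_H+a=D_H$.

\smallskip
(P) {\it Projections.} Here $K$ is a convex body with $0\in\inte K$, and
$$C=\{(x,s):\,s\ge h_K(x)\}.$$
Every subspace is {\it admissible}. We put $D_H=K|H$, and let $G(H)$ be the group of maps
$$
g(x,s)=(Ax,\,s-a\cdot x),\qquad A\in GL(H),\quad a\in H,
$$
that preserve $C\cap\wh H$. The last condition means that $A^tD_H+a=D_H$.

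\smallskip
Each setting has a {\it Euclidean variant}, in which $A$ is required to be orthogonal. All statements below apply to both variants, unless we distinguish them.

In both settings, $H$ is admissible exactly when $\wh H$ meets $\inte C$. If $K$ is convex, $C$ is a closed convex cone containing no line. The admissible subspaces form an open set, on which $D_H$ is continuous in the Hausdorff metric. Locally in $H$, the set $D_H$ is uniformly bounded and contains a ball of $H$ of fixed radius. Consequently $G(H)$ is compact, and $A$ and $a$ are bounded locally uniformly in $H$. We call $A$ the {\it linear part} of $g$. The map $g\mapsto A$ is an injective homomorphism, and both $H$ and $\wh H$ carry invariant inner products.

\begin{definition}
Let $H$ be admissible. A non-zero vector $v\in H$ is a {\rm root} of $H$ if the linear part of some $g\in G(H)$ is a reflection sending $v$ to $-v$. A subspace $E\subset H$ is a {\rm root subspace} of $H$ if all its non-zero vectors are roots. We call $H$ {\rm rigid} if it has no root plane.
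\end{definition}

The reflection in this definition is orthogonal for an invariant inner product. Therefore $g$ is determined by $v$, and we denote it by $r_v^H$. It is a reflection of $\wh H$, and it reverses the vector $(v,\tau(v))$, where
$$
\tau(v)=0\ \text{ in (S)},\qquad \tau(v)=\tfrac12\big(h_K(v)-h_K(-v)\big)\ \text{ in (P)}.
$$
The function $\tau$ is linear on every root subspace. Indeed, in (P) the group $G(H)$ fixes $e$, so the vectors $(v,\tau(v))$ lie in the complement of $e$ orthogonal for an invariant inner product.

The affine symmetries of $D_H$ fix its centroid, and an orthogonal group is generated by its reflections. Hence
\begin{equation}\label{dict}
\begin{gathered}
D_H\text{ is an affine body of $k$-revolution}\\
\Longleftrightarrow\ H\text{ has a root subspace of codimension $k$ in $H$}.
\end{gathered}
\end{equation}
In the Euclidean variant, (\ref{dict}) holds without the word ``affine''.

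Finally, let $K$ be convex. A point of $\partial C$ is {\it regular} if $C$ has a unique supporting hyperplane there. Regular points are dense in $\partial C$, and the outer unit normal $\nu$ is continuous on the set of regular points (see \cite[Section 2.2]{Sch}). A linear operator $X$ on $\R^{n+1}$ is {\it tangent} on a set $N$ if $\nu(x)\cdot Xx=0$ for all regular $x\in N\cap\partial C$.

\section{A result about root subspaces}\label{sec3}

\begin{proposition}\label{main}
Let $K$ be a convex body in $\R^n$, considered in setting {\rm (S)} or {\rm (P)}, and let $0\le k\le n-2$. If every admissible $H\in\G(n,k+2)$ has a root plane, then $\R^n$ has a root subspace of codimension $k$.
\end{proposition}

\subsection{Auxiliary Lemmata}

Lemmata \ref{lroots}--\ref{lmirror} are valid for star bodies as well. The first one belongs to the known theory of groups with infinitely many reflections (cf. \cite{EP}, \cite{SZ}); we give the short argument.

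\begin{lemma}\label{lroots}
An admissible subspace $H$ has finitely many maximal root subspaces. If $E$ is one of them and $\dim E\ge2$, then every root outside $E$ is orthogonal to $E$, for any invariant inner product.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the compact group of linear parts, and let $A_v\in\Gamma$ be the reflection with root $v$. Suppose that a root $v\notin E$ is not orthogonal to $E$, and put $F=E+\R v$. Then $E$ and $A_vE$ are different hyperplanes of $F$, and $\Gamma$ contains $SO(E)$ and $SO(A_vE)$. The representation of $SO(E)$ on ${\mathfrak{so}}(F)/{\mathfrak{so}}(E)\cong E$ is irreducible, so the Lie algebra of $\Gamma$ contains ${\mathfrak{so}}(F)$. Conjugating $A_v$ by $SO(F)$, we see that $F$ is a root subspace. This contradicts the maximality of $E$.

Thus the maximal root subspaces of dimension at least $2$ are mutually orthogonal, and there are finitely many of them. Suppose that infinitely many different lines $\R v_i$ are maximal root subspaces. We may assume that the $v_i$ are unit vectors tending to a root $v$, and that the planes $\spn(v,v_i)$ tend to a plane $F$. The maps $A_{v_i}A_v$ rotate these planes by non-zero angles tending to zero. Taking limits of their powers, we get $SO(F)\subset\Gamma$. Hence $v$ lies in a maximal root subspace of dimension at least $2$. But then all $v_i$ are orthogonal to $v$, which is absurd.
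\end{proof}

In particular, a rigid subspace has finitely many root lines. Also, if a non-empty open part of a subspace consists of roots, then it is a root subspace.

\begin{lemma}\label{lher}
\begin{enumerate}[(a)]
\item Let $P\subset H$ be admissible, and let $v\in P$ be a root of $H$. Then $v$ is a root of $P$, and $r_v^P$ is the restriction of $r_v^H$.
\item Let $H_i\to H$, where all subspaces are admissible, and let $v_i$ be roots of $H_i$ with $v_i\to v\ne0$. Then $v$ is a root of $H$. Consequently, limits of root subspaces are root subspaces, and rigidity is an open condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $r_v^H$ moves points parallel to $(v,\tau(v))\in\wh P$, so it restricts to an element of $G(P)$.

(b) Let $(A_i,a_i)$ correspond to $r^{H_i}_{v_i}$, and extend $A_i$ by zero on $H_i^\perp$. These pairs are bounded, so a subsequence tends to a pair $(A,a)$. On $H$ we have $A^2=I$, $\operatorname{rank}(A-I)\le1$ and $Av=-v$. Since $D_{H_i}\to D_H$, the pair $(A,a)$ defines an element of $G(H)$.
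\end{proof}

The next elementary fact will be our tool for gluing.

\begin{lemma}\label{lpoly}
Let $m\ge2$, $F_0\in\G(Y,m)$, and let $O\subset Y$ be an open set meeting $F_0$. For each $F$ near $F_0$, let $f_F$ be a homogeneous polynomial of degree $q$ on $F$, with values in a fixed finite-dimensional space. Assume that $f_F=f_{F'}$ on $F\cap F'\cap O$. Then there is a unique homogeneous polynomial $f$ on $Y$ such that $f_F=f|_F$ for all $F$ sufficiently near $F_0$.
\end{lemma}

\begin{proof}
Choose independent vectors $x_0\in F_0\cap O$ and $u\in F_0$, and a basis $(u_i)$ of $Y$ consisting of vectors close to $u$. For $x$ near $x_0$, let $f(x)$ be the common value of the $f_F(x)$ with $x\in F$. For each $i$, the vectors $x$ and $u_i$ lie in a common $F$ near $F_0$. Hence, on a small box around $x_0$ with edges parallel to the $u_i$, the function $f$ is a polynomial of degree at most $q$ in each coordinate separately. By Lagrange interpolation it is a polynomial on the box. Every $F$ close to $F_0$ meets the interior of the box, so $f|_F=f_F$. The union of these $F$ contains an open cone, which gives homogeneity and uniqueness.
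\end{proof}

We now come to the side subspaces. In the following lemma a rigid subspace takes the place of the diameter of \cite{ACR}.

\begin{lemma}\label{lfield}
Let $m\ge2$ and $j\ge1$. Suppose that for each $H$ near an admissible $H_0\in\G(n,m+j)$ we are given an $m$-dimensional root subspace $E(H)$ of $H$, depending continuously on $H$. If $H_0$ contains a rigid subspace $P_0$ of dimension $j+1$, then there is a subspace $\Pi\subset\R^n$ of codimension $j$ such that $E(H)=H\cap\Pi$ for all $H$ near $H_0$.
\end{lemma}

\begin{proof}
Let $U$ consist of the graphs of the linear maps $H_0\to H_0^\perp$ of norm less than a small $\varepsilon$. For a fixed $P$, the side subspaces $\{H\in U:\,H\supset P\}$ correspond to a convex set of maps, so they form a connected set. If $P$ is rigid and $\dim P=j+1$, then $E(H)\cap P$ is a root line of $P$, by Lemma \ref{lher}(a). This line depends continuously on $H$, and $P$ has finitely many root lines. Therefore
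\begin{equation}\label{side}
E(H)\cap P\ \text{ is the same for all }H\in U\text{ containing }P.
\end{equation}

Put $E_0=E(H_0)$, and write $P_0=\R v_0\oplus Z$ with $v_0\in E_0$. Then $H_0=E_0\oplus Z$. Let $Y\supset E_0$ be a complement of $Z$ in $\R^n$, and denote by $Z_T$ the graph of a linear map $T:Z\to Y$. Choose an open ball $B$ around $T=0$, an open neighborhood $O$ of $v_0$ in $Y$, and a connected open neighborhood ${\mathcal F}$ of $E_0$ in $\G(Y,m)$ whose members all meet $O$. We take them so small that, for $T\in B$, $x\in O$ and $F\in{\mathcal F}$, the subspace $Z_T\oplus\R x$ is rigid, the subspace $H=Z_T\oplus F$ belongs to $U$, and $E(H)\cap Z_T=\{0\}$.

Fix $T\in B$. Then $E(Z_T\oplus F)$ is the graph of a linear map $f_F:F\to Z_T$. By (\ref{side}) with $P=Z_T\oplus\R x$, the value $f_F(x)$ at a point $x\in F\cap O$ does not depend on $F$. By Lemma \ref{lpoly} and the connectedness of ${\mathcal F}$, all $f_F$ are restrictions of one linear map $Y\to Z_T$. Its graph $\Pi_T$ has codimension $j$, and
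\begin{equation}\label{graph}
E(Z_T\oplus F)=(Z_T\oplus F)\cap\Pi_T\qquad\forall F\in{\mathcal F}.
\end{equation}

Next we show that $\Pi_T$ does not depend on $T$. Let $y\ne0$ belong to a member of ${\mathcal F}$, and let $T,T'\in B$ be such that $T'-T$ has range $\R y$. For every $F\in{\mathcal F}$ containing $y$ we have $Z_T\oplus F=Z_{T'}\oplus F$. Since $m\ge2$, these $F$ span $Y$. So the corresponding subspaces (\ref{graph}) span both $\Pi_T$ and $\Pi_{T'}$, and $\Pi_T=\Pi_{T'}$. The vectors $y$ in question contain a basis of $Y$. Thus $\Pi_T$ is constant along each direction of some basis of the space of maps $Z\to Y$, and hence it is constant on $B$.

Every $H$ near $H_0$ equals $Z_T\oplus F$ with $F=H\cap Y\in{\mathcal F}$ and some $T\in B$. So (\ref{graph}) gives the assertion.
\end{proof}

Once the root subspaces are cut out by a fixed $\Pi$, all their reflections are given by a single formula.

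\begin{lemma}\label{lmirror}
Let $m\ge2$ and $j\ge1$, and let $\Pi\subset\R^n$ have codimension $j$. Assume that $H\cap\Pi$ is an $m$-dimensional root subspace of $H$, for all $H$ near an admissible $H_0\in\G(n,m+j)$. Then there are a linear map $\lambda:\Pi\to\R^{n+1}$ with $\lambda(v)\in\{v\}\times\R$, and linear functionals $\beta_v$ on $\R^{n+1}$ depending linearly on $v\in\Pi$, with the following property. For all $H$ near $H_0$ and all non-zero $v\in H\cap\Pi$ we have $\lambda(v)=(v,\tau(v))$, $\beta_v(\lambda(v))>0$, and
\begin{equation}\label{refl}
r_v^H(x)=x-2\,\frac{\beta_v(x)}{\beta_v(\lambda(v))}\,\lambda(v)\qquad\forall x\in\wh H.
\end{equation}
\end{lemma}

\begin{proof}
Put $E_0=H_0\cap\Pi$. Since $j\ge1$, we can choose an admissible complement $Z$ of $E_0$ in $H_0$. Fix $o\in\wh Z\cap\inte C$, taking $o=e$ if $K$ is a star body. Below, $E$ runs over a small neighborhood of $E_0$ in $\G(\Pi,m)$, so that $E$ is a root subspace of $E\oplus Z$. The function $\tau$ is linear on each $E$, and Lemma \ref{lpoly} gives the map $\lambda$. Note that $\R^{n+1}=\lambda(\Pi)\oplus\wh Z$.

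Consider first the subspaces $H=E\oplus Z$. Let $\langle\cdot,\cdot\rangle_E$ be an invariant inner product on $\wh H$, and let
$$
D=\{v\in\Pi:\ o+\lambda(v)\in C\}.
$$
On the flat $o+\lambda(E)$, the maps $r_v^H$, $v\in E$, generate the group of all isometries fixing a certain point. Hence the intersection of this flat with $C$ is a union of concentric spheres. It is also a closed convex set without lines, or a star body, so it is a ball. Its relative interior contains $o$. After rescaling the inner product we can therefore write
$$
D\cap E=\{v\in E:\ Q_E(v)+l_E(v)\le1\},\qquad Q_E(v)=\langle\lambda(v),\lambda(v)\rangle_E,
$$
with $l_E$ linear. The number $Q_E(v)$ is determined by the endpoints of the segment $D\cap\R v$. By Lemma \ref{lpoly}, the $Q_E$ are restrictions of one quadratic form $Q$ on $\Pi$. For $z\in\wh Z$ and non-zero $v\in E$, Lemma \ref{lher}(a) gives
$$
z-2\,\frac{\langle\lambda(v),z\rangle_E}{Q(v)}\,\lambda(v)=r_v^H(z)=r_v^{Z+\R v}(z).
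$$
So $\langle\lambda(v),z\rangle_E$ does not depend on $E$, and by Lemma \ref{lpoly} it is the restriction of a bilinear form $b$ on $\Pi\times\wh Z$. Writing $Q(v,w)$ for the symmetric bilinear form of $Q$, we define
$$
\beta_v(\lambda(w)+z)=Q(v,w)+b(v,z),\qquad v,w\in\Pi,\quad z\in\wh Z.
$$
Then the assertions hold for $H=E\oplus Z$, for all $E$ in a neighborhood ${\mathcal E}$ of $E_0$.

It remains to treat the subspaces that do not contain $Z$. Fix a unit vector $v_0\in E_0$. Take $y_0\in E_0$ independent of $v_0$, and so small that $x_0=\lambda(y_0)+o\in\inte C$. There are open neighborhoods $O_1\subset\Pi$ of $v_0$ and $O_2\subset\inte C$ of $x_0$ such that, whenever $v\in O_1$ and $x=\lambda(y)+z\in O_2$ with $z\in\wh Z$, the vectors $v$ and $y$ lie in a common $E\in{\mathcal E}$.

Let $H$ be close to $H_0$, let $v\in H\cap O_1$, $x\in\wh H\cap O_2$, and choose $E$ as above. The subspace $P=H\cap(E\oplus Z)$ contains $v$, and it is admissible because $x\in\wh P$. By Lemma \ref{lher}(a), $r_v^H(x)=r_v^{E\oplus Z}(x)$. So (\ref{refl}) holds on a non-empty open subset of $\wh H$, and by linearity on all of $\wh H$. Finitely many of the sets $O_1$ cover the unit sphere of $E_0$, and they also cover the unit sphere of $H\cap\Pi$ when $H$ is close to $H_0$. This completes the proof.
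\end{proof}

For the rest of this section $K$ is convex. In the situation of Lemma \ref{lmirror}, let $U$ be an open neighborhood of $H_0$ on which its hypothesis and conclusion hold. Define operators on $\R^{n+1}$ by
\begin{equation}\label{X}
X_{v,w}\,x=\beta_v(x)\lambda(w)-\beta_w(x)\lambda(v),\qquad v,w\in\Pi.
\end{equation}
Let $H\in U$, and fix an invariant inner product on $\wh H$. By (\ref{refl}), for $v\in H\cap\Pi$ the restriction of $\beta_v$ to $\wh H$ is a positive multiple of $\langle\lambda(v),\cdot\rangle$. Both are linear in $v$, so the factor does not depend on $v$. Thus, for independent $v,w\in H\cap\Pi$,
\begin{equation}\label{rot}
\begin{gathered}
\text{the maps }\exp(tX_{v,w})|_{\wh H},\ t\in\R,\text{ belong to $G(H)$, and they are}\\
\text{the rotations of $\wh H$ in the plane }\spn(\lambda(v),\lambda(w)).
\end{gathered}
\end{equation}

\begin{lemma}\label{ltan}
For all $v,w\in\Pi$, the operator $X_{v,w}$ is tangent on the open set $N=\big(\bigcup_{H\in U}\wh H\big)\setminus\R e$.
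\end{lemma}

\begin{proof}
Let $x\in N\cap\partial C$ be regular, with $x\in\wh H$, $H\in U$. Assume first that $x\notin\wh\Pi$. Choose a complement $Z'$ of $H\cap\Pi$ in $H$ with $x\in\wh{Z'}$. For each $E\subset\Pi$ near $H\cap\Pi$, the subspace $E\oplus Z'$ belongs to $U$. By (\ref{rot}), $\nu(x)\cdot X_{v,w}x=0$ for $v,w\in E$. So this bilinear function of $(v,w)$ vanishes on an open subset of $\Pi\times\Pi$, and hence everywhere.

If $x$ is a limit of points of $\partial C\setminus\wh\Pi$, it is a limit of regular points of this set, and we use the continuity of $\nu$. In the remaining case a neighborhood of $x$ in $\partial C$ lies in $\wh\Pi$. Then $\wh\Pi$ is the supporting hyperplane at $x$, and it contains $X_{v,w}x$.
\end{proof}

\begin{lemma}\label{lflow}
Let $X$ be tangent on an open set $N\subset\R^{n+1}$. If an arc of a trajectory $t\mapsto\exp(tX)x$ lies in $N$ and meets $\partial C$, then it lies in $\partial C$.
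\end{lemma}

\begin{proof}
Fix $o\in\inte C$, and put $\psi(x)=\min\{t:\,x+to\in C\}$. This is a convex Lipschitz function with zero set $\partial C$, and $\psi(x+to)=\psi(x)-t$. If $\psi$ is differentiable at $x$, then $y=x+\psi(x)o$ is a regular point with normal $\nabla\psi(x)$. If, moreover, $y\in N$, then
$$
\nabla\psi(x)\cdot Xx=-\psi(x)\,\nabla\psi(x)\cdot Xo.
$$
Hence $|\nabla\psi(x)\cdot Xx|\le c|\psi(x)|$ almost everywhere near any given $x_0\in N\cap\partial C$. By Fubini's theorem and Gronwall's inequality,
$$|\psi(\exp(tX)x)|\le \exp(c|t|)\,|\psi(x)|$$
for almost all $x$ near $x_0$ and all small $|t|$. By continuity this also holds for $x=x_0$. So the set of times at which the arc is in $\partial C$ is open. It is closed as well.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

We use induction on $n$. For $n=k+2$ there is nothing to prove, and the classical case $k=0$ is proved in the Appendix. So we assume that $k\ge1$, that $d=k+2<n$, and that the proposition holds in all dimensions less than $n$.

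First we show that Lemma \ref{lmirror} can be applied somewhere in every open set of subspaces.

\begin{lemma}\label{lgen}
Let $M\subset\G(n,d)$ be a non-empty open set of admissible subspaces. Then there are $H_0\in M$ and a subspace $\Pi$ of codimension $j$, $1\le j\le k$, that satisfy the hypothesis of Lemma \ref{lmirror} with $m=d-j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lher}(b), the largest dimension of a root subspace of $H$ is upper semicontinuous in $H$. Passing to the open subset of $M$ where it is minimal, we may assume that it equals a constant $\mu\ge2$. If $\mu=d$, take any $H_0\in M$ and any hyperplane $\Pi$ not containing $H_0$.

Let $\mu<d$, and put $j=d-\mu$. By Lemma \ref{lroots}, each $H\in M$ has a finite number $n(H)$ of root subspaces of dimension $\mu$. If $v$ and $v'$ are Euclidean unit vectors in two different ones, then the linear part $A$ of $r_v^H$ fixes $v'$, and
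$$
2=|(A-I)(v'-v)|\le(\|A\|+1)\,|v'-v|.
$$
So these subspaces stay apart, locally uniformly in $H$. Take $H_0\in M$ with minimal $n(H_0)$. For $H$ near $H_0$, each $\mu$-dimensional root subspace of $H$ is close to one of those of $H_0$, by Lemma \ref{lher}(b), and no two are close to the same one. By minimality, exactly one is close to each. This defines a choice $H\mapsto E(H)$ near $H_0$, which is continuous by Lemma \ref{lher}(b).

Moreover, $H_0$ contains a rigid subspace of dimension $j+1$. Otherwise the induction hypothesis, applied to the body $D_{H_0}\subset H_0$ with $j-1$ in place of $k$, would give a root subspace of $H_0$ of dimension $\mu+1$. It remains to apply Lemma \ref{lfield}.
\end{proof}

The subspace $\Pi$ could, a priori, change from one open set to another. We avoid this by an extremal choice of $M$.

For $x\in\partial C$, let $\g_x$ be the vector space of operators that are tangent on some neighborhood of $x$. Since $\g_x$ has a finite basis, $\g_x\subset\g_y$ for all $y\in\partial C$ near $x$. Let $\Omega$ be the set of points of $\partial C\setminus\R e$ near which the map $y\mapsto\g_y$ is constant. It is open in $\partial C$. It is also dense, since it contains the points at which $\dim\g_y$ attains its maximum over any given open subset of $\partial C\setminus\R e$. For an admissible subspace $H$ we put
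$$
\g(H)=\bigcap_{x\in\Omega\cap\wh H}\g_x,
$$
an empty intersection being the space of all operators.

Finitely many points $x$ suffice to define $\g(H)$. Arbitrarily close to each of them, $\wh H$ contains both interior and exterior points of $C$. Hence, for $H'$ near $H$, the set $\partial C\cap\wh{H'}$ has points near each of them, and $\g(H')\subset\g(H)$. Therefore the set $M$ of admissible $H\in\G(n,d)$ for which $\dim\g(H)$ is smallest is open.

Apply Lemmata \ref{lgen} and \ref{lmirror} to this set $M$. We obtain $H_0\in M$, a subspace $\Pi$ of codimension at most $k$, a neighborhood $U$ of $H_0$, and the operators (\ref{X}). By Lemma \ref{ltan},
\begin{equation}\label{in}
X_{v,w}\in\g(H_0)\qquad\forall v,w\in\Pi.
\end{equation}

The next lemma says that a meridian of $H_0$ carries as much information as $H_0$ itself.

\begin{lemma}\label{lmer}
There is an admissible hyperplane $P$ of $H_0$ with $\g(P)=\g(H_0)$.
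\end{lemma}

\begin{proof}
Take independent $v,w\in H_0\cap\Pi$, and put $T_t=\exp(tX_{v,w})$. Choose a non-zero $u\in\spn(v,w)$ with $\beta_u(e)=0$. The mirror of $r_u^{H_0}$ contains $e$, so it equals $\wh P$ for a hyperplane $P$ of $H_0$. The midpoint of a point of $\wh{H_0}\cap\inte C$ and its reflection lies in $\wh P\cap\inte C$. Thus $P$ is admissible.

Let $x\in\Omega\cap\wh{H_0}$, $x\notin\wh P$. It is enough to find $x'\in\Omega\cap\wh P$ with $\g_{x'}=\g_x$. By (\ref{rot}), the orbit $\{T_tx\}$ is a circle in $\partial C\cap\wh{H_0}$ that meets $\wh P$ at exactly two points. At most one of them is on the line $\R e$. Indeed, in (S) the last coordinate is constant along the orbit, and in (P) this line meets $\partial C$ only at $0$. Since $\R e\subset\wh P$, some closed arc $\gamma$ of the orbit joins $x$ to a point $x'\in\wh P$ and avoids $\R e$. This arc lies in the open set $N$ of Lemma \ref{ltan}.

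For $y$ near $x$, the corresponding arc of the orbit of $y$ also lies in $N$. By Lemma \ref{lflow}, for each value of the parameter $t$ of $\gamma$, the linear map $T_t$ sends a neighborhood of $x$ in $\partial C$ onto a neighborhood of $T_tx$ in $\partial C$. Hence
$$\g_{T_ty}=T_t\,\g_y\,T_t^{-1}=T_t\,\g_x\,T_t^{-1}$$
for all $y\in\partial C$ near $x$, and so $T_tx\in\Omega$. Thus $\gamma\subset\Omega$. A locally constant map is constant on the connected set $\gamma$, which gives $\g_{x'}=\g_x$.
\end{proof}

Now consider the side subspaces $H\in\G(n,d)$, $H\supset P$. They are admissible, and $\g(H)\subset\g(P)=\g(H_0)$. Since $\dim\g(H_0)$ is minimal, $\g(H)=\g(H_0)$ for all of them. The spaces $\wh H$ cover $\R^{n+1}$, so (\ref{in}) gives $X_{v,w}\in\g_x$ for every $x\in\Omega$. By the density of $\Omega$ and the continuity of $\nu$, the operators $X_{v,w}$, $v,w\in\Pi$, are tangent on all of $\R^{n+1}$. By Lemma \ref{lflow}, the maps $\exp(tX_{v,w})$ preserve $\partial C$, and therefore its convex hull $C$.

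Let $G$ be the group $G(\R^n)$, defined without the orthogonality requirement. The maps $\exp(tX_{v,w})$ belong to $G$. Indeed, in (S) they preserve the last coordinate. In (P) they fix $e$, because by (\ref{refl}) the linear function $v\mapsto\beta_v(e)$ vanishes on the subspaces $H\cap\Pi$, $H\in U$, which span $\Pi$.

Fix a $G$-invariant inner product on $\R^{n+1}$. The operator $X_{v,w}$ is skew-symmetric and its range lies in $\spn(\lambda(v),\lambda(w))$. So it is a multiple of the infinitesimal rotation $\lambda(v)\wedge\lambda(w)$. By (\ref{rot}), this multiple is non-zero for an open set of pairs $(v,w)\in\Pi\times\Pi$. It follows that $G$ contains $SO(\lambda(\Pi))$, acting trivially on the orthogonal complement of $\lambda(\Pi)$. Since $\dim\Pi\ge2$, the group $O(\lambda(\Pi))$ has the same orbits. It therefore preserves $C$, as well as the last coordinate in (S) and the vector $e$ in (P). So it is contained in $G$, and $\Pi$ is a root subspace of $\R^n$ in the affine variant.

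In the Euclidean variant one more step is needed. Let $0\ne v\in H\cap\Pi$, $H\in U$, and let $A$ be the linear part of the reflection in $G$ with root $v$. By uniqueness of reflections and Lemma \ref{lher}(a), on each $H'\in U$ containing $v$ the map $A$ coincides with the Euclidean reflection. The union of these $H'$ has interior points, so $A$ is the Euclidean reflection of $\R^n$. Such vectors $v$ fill an open subset of $\Pi$. By Lemma \ref{lroots}, $\Pi$ is a root subspace in the Euclidean variant too.

Since $\Pi$ has codimension at most $k$, the proof is complete. \qed

\section{Proofs of Theorems \ref{ts} and \ref{tp} and of Corollaries \ref{cb} and \ref{ci}}\label{sec4}

\subsection{Proofs of Theorems \ref{ts} and \ref{tp}}

For Theorem \ref{ts} we use setting (S). For Theorem \ref{tp} we translate $K$ so that $0\in\inte K$, and use setting (P). Every admissible $P\in\G(n,k+2)$ lies in an admissible $H\in\G(n,d)$. By (\ref{dict}), $H$ has a root subspace $E$ of codimension $k$. Then $\dim(E\cap P)\ge2$, and $P$ has a root plane by Lemma \ref{lher}(a). Proposition \ref{main} and (\ref{dict}) show that $K$ is an affine body of $k$-revolution. The Euclidean variant gives the second assertion of each theorem. \qed

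\subsection{Proof of Corollary \ref{cb}}

All affine symmetries of a unit ball are linear, so the case $\dim X<\infty$ is contained in Theorem \ref{ts}. Let $\dim X=\infty$, and let $F$ run over the subspaces of finite dimension at least $2k+3$. By Theorem \ref{ts}, each $F$ has a maximal root subspace $E_F$ of codimension at most $k$. It is unique by Lemma \ref{lroots}, since two such subspaces cannot be orthogonal. The norm of $X$ is Euclidean on $E_F$.

If $F\subset F'$, then $E_{F'}\cap F\subset E_F$ by Lemma \ref{lher}(a), so the codimension of $E_F$ in $F$ does not decrease as $F$ grows. Choose $F_0$ for which it takes its largest value $j$. Then $E_{F'}\cap F=E_F$ whenever $F_0\subset F\subset F'$. Hence $Y=\bigcup_{F\supset F_0}E_F$ is an inner product space of codimension $j\le k$ in $X$. By Lemma \ref{lher}(a), the reflections of the spaces $F$ combine into linear isometries
$$
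r_v(x)=x-2\,\frac{\beta(v,x)}{\|v\|^2}\,v,\qquad v\in Y\setminus\{0\},\quad x\in X.
$$
Here $\beta$ is bilinear and extends the inner product of $Y$. From $\|x-r_v(x)\|\le2\|x\|$ we get $|\beta(v,x)|\le\|v\|\,\|x\|$.

By continuity, the same formula defines an isometric reflection for every non-zero $v$ in the closure $\overline Y$. The maximality of $E_F$ gives $\overline Y\cap F=E_F$ for $F\supset F_0$, so $Y$ is closed. By the Riesz theorem, $\beta(v,x)=\langle v,\pi x\rangle$ for a projection $\pi$ of $X$ onto $Y$. All $r_v$ fix $Z=\ker\pi$ pointwise. If $y\ne y'$ are vectors of $Y$ of the same norm, then $r_{y-y'}$ maps $y+z$ to $y'+z$ for every $z\in Z$. \qed

\subsection{Proof of Corollary \ref{ci}}

The affine symmetry group of a $3$-dimensional convex body is conjugate to a closed subgroup of $O(3)$. If this subgroup is infinite, it contains all rotations about some line, and the body is an affine body of revolution. So Theorem \ref{ts} or Theorem \ref{tp} applies with $k=1$, $d=3$. \qed

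\section{Proof of Theorem \ref{tstar}}\label{sec5}

The boundary of a star body may have no tangent hyperplanes, so the operators (\ref{X}) are of no use here. But for $k=1$ the root plane of a side subspace is unique, and one rigid plane is enough for the whole argument.

We work in setting (S). As in Section \ref{sec4}, every $H\in\G(n,3)$ has a root plane. If no plane is rigid, then all planar sections of $K$ through the origin are ellipses. Then $K$ is convex, and Theorem \ref{ts} applies.

Otherwise, by Lemma \ref{lher}(b), there is a non-empty connected open set ${\mathcal P}$ of rigid planes. The set ${\mathcal H}$ of all $H\in\G(n,3)$ that contain a member of ${\mathcal P}$ is open and connected. No $H\in{\mathcal H}$ is a root subspace of itself, and two planes in a $3$-dimensional space cannot be orthogonal. So, by Lemma \ref{lroots}, $H$ has exactly one root plane $E(H)$. It depends continuously on $H$ by Lemma \ref{lher}(b). By Lemma \ref{lfield}, locally on ${\mathcal H}$ we have $E(H)=H\cap\Pi$ for a hyperplane $\Pi$. This hyperplane is spanned by the planes $E(H)$ with $H$ in any small open set, so by connectedness the same $\Pi$ serves for all $H\in{\mathcal H}$.

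Fix $P\in{\mathcal P}$ and a non-zero $v\in P\cap\Pi$, and consider the side subspaces $H\in\G(n,3)$, $H\supset P$. By Lemma \ref{lmirror}, near each of them the maps $r_v^H$ are restrictions of one reflection $R$ of $\R^{n+1}$. It is unique, since the spaces $\wh H$ from any non-empty open set of side subspaces span $\R^{n+1}$. The side subspaces form a connected set, so one reflection $R$ serves for all of them. They cover $\R^n$, so $R\in G(\R^n)$ and $v$ is a root of $\R^n$. This applies to the Euclidean variant too, since the linear part of $R$ then preserves lengths in every side subspace.

As $P$ runs over ${\mathcal P}$, the vectors $v$ fill an open subset of $\Pi$. By Lemma \ref{lroots}, $\Pi$ is a root subspace of $\R^n$, and (\ref{dict}) finishes the proof. \qed

\section{Appendix}

\subsection{The case $k=0$ of Proposition \ref{main}}

This case is known; see \cite{Bus} for an interior point and \cite{Bur} for an arbitrary one. Lemma \ref{lpoly} gives a short proof.

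Consider setting (S). For every admissible plane $H$, the section $K\cap H$ is an ellipse $\{a_H+b_H+c_H\le0\}$. Here $a_H$ is a positive definite quadratic form, $b_H$ is linear and $c_H$ is a constant, all determined up to a common positive factor. If $0\notin\partial K$, we normalize by $|c_H|=1$; the sign does not depend on $H$. If $0\in\partial K$, then $c_H=0$. In this case we fix a non-zero linear functional $b$ with $b\le0$ on $K$. Its restriction to $H$ is non-zero and supports the ellipse at $0$, so we can normalize by $b_H=b|_H$.

In both cases, for a non-zero $x\in H\cap\inte K$, the numbers $a_H(x)$ and $b_H(x)$ are determined by the normalization and the endpoints of $K\cap\R x$. By Lemma \ref{lpoly}, the polynomials $a_H+b_H+c_H$ are, locally in $H$, restrictions of one quadratic polynomial $f$ on $\R^n$. The admissible planes form a connected set: it is the union of the connected sets $\{H:\,x\in H\}$, $x\in\inte K$, any two of which intersect. So one polynomial $f$ serves for all $H$. The admissible planes cover $\R^n$, and hence $K=\{f\le0\}$ is an ellipsoid.

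In setting (P), the planar sections of the polar body of $K$ through the origin are polars of ellipses. So the polar body, and with it $K$, is an ellipsoid. In the Euclidean variants, we have an ellipsoid whose sections or projections are discs for an open set of planes. The condition that a quadratic form be proportional to $|x|^2$ on a plane is algebraic, so it holds for all planes, and the ellipsoid is a ball. \qed

\subsection{The case $k=d-1$}

Let $n\ge3$, $Q_1(x)=\sum x_i^2$, $Q_2(x)=\sum i\,x_i^2$, and $\Phi=\sqrt{Q_1}+\sqrt{Q_2}$. Every subspace has an orthonormal basis in which $Q_2$ is diagonal. Hence every $d$-dimensional central section of the convex body $K=\{\Phi\le1\}$ has a hyperplane of symmetry, that is, it is a body of $(d-1)$-revolution. The same is true for the projections of the body $L$ with $h_L=\Phi$.

On the other hand, $\Phi^2$ is not a rational function, because $Q_1Q_2$ is not a square. Its minimal polynomial over the field of rational functions is therefore
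$$t^2-2(Q_1+Q_2)\,t+(Q_1-Q_2)^2.$$
A linear map preserving $\Phi$ preserves the coefficients of this polynomial, so it either preserves $Q_1$ and $Q_2$ or interchanges them. Only the $2^n$ changes of signs of the coordinates preserve both forms. Thus the origin-symmetric bodies $K$ and $L$ have finite affine symmetry groups, and for $d\le n-1$ they are not affine bodies of $(d-1)$-revolution. The condition $d\ge k+2$ in Theorems \ref{ts} and \ref{tp} cannot be weakened.

\end{document}
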